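\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\renewcommand{\phi}{\varphi}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Prop}{\mathcal{P}}
\newcommand{\Ag}{\mathcal{A}}
\newcommand{\APAL}{\mathrm{APAL}}
\newcommand{\AAUL}{\mathrm{AAUL}}
\newcommand{\ud}{{\updownarrow}}
\newcommand{\north}{\mathsf{N}}
\newcommand{\east}{\mathsf{E}}
\newcommand{\south}{\mathsf{S}}
\newcommand{\west}{\mathsf{W}}
\newcommand{\f}[1]{\mathit{#1}}
\newcommand{\mk}{\mathit{mark}}

\title{The Undecidability of Boolean and Positive\\ Arbitrary Announcements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Logics that quantify over all public announcements or all arrow updates are undecidable. It has been claimed that decidability returns when only Boolean formulas, or only positive formulas, may be announced. We refute both claims. Satisfiability is undecidable for every set of announcements that contains the propositional variables and is closed under conjunction and disjunction. Two S5 agents and two unnested quantifiers suffice. The corresponding arrow update logics are undecidable with a single agent, also on S5 and KD45 models. Some closure condition is necessary: we prove that quantifying over announcements of single variables is decidable on S5 models, whereas quantifying over disjunctions of variables is not.
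\end{abstract}

\section{Introduction}
A dynamic epistemic logic with a quantifier over updates can express that some act of communication achieves a given goal. The best known example is Arbitrary Public Announcement Logic (APAL) \cite{APAL}, which quantifies over public announcements \cite{plaza}. Arbitrary Arrow Update Logic (AAUL) \cite{AAUL} does the same for arrow updates \cite{AUL}. APAL is undecidable \cite{FD}, as are its group and coalition variants \cite{ADF}. Van Ditmarsch, van der Hoek and Kuijer \cite{DHK} showed that AAUL with six agents is undecidable on the class of all models, and conjectured the same for S5 and KD45. Adding common knowledge is known to give stronger lower bounds \cite{kuijer,GK}.

These results prompted a search for decidable variants. One can quantify over much more general updates \cite{hales,RML}, or use a special class of models \cite{CS}. If public announcements and ordinary epistemic models are to be kept, the natural course is to restrict what may be announced. Boolean APAL (BAPAL) \cite{BAPAL} quantifies over formulas without modalities, and $\APAL^+$ \cite{positive} over formulas in which no knowledge operator is negated. The decidability of BAPAL is claimed in \cite{BAPAL}, and a decision procedure is proposed in the preprint \cite{BAPALsat}. The decidability of $\APAL^+$ is asserted in the arXiv version of \cite{positive}, with the proof deferred to a companion paper.

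We show that neither logic is decidable, and that the failure is general. Write $\APAL_\Theta$ and $\AAUL_\Theta$ for the logics whose quantifiers range over updates built from a set $\Theta$ of formulas. Suppose that $\Theta$ contains the variables and is closed under $\wedge$ and $\vee$. Then $\APAL_\Theta$ is undecidable on S5 models with two agents, and its validities on finite models are not recursively enumerable (Theorem~\ref{thm:ann}). Moreover, $\AAUL_\Theta$ is undecidable with one agent, on every class that contains the finite S5 models (Theorem~\ref{thm:arrow}). This includes the theorem and the conjecture of \cite{DHK}. Our argument is direct, and we do not try to locate the faulty step in \cite{BAPALsat}.

There is nevertheless a decidable logic of arbitrary announcements just below these. If only single variables may be announced, then satisfiability on S5 models is decidable for any number of agents (Theorem~\ref{thm:atomic}). Allowing disjunctions of variables already destroys this (Corollary~\ref{cor:disj}).

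The reductions of \cite{FD,DHK} use the quantifier to force states to agree on modal formulas. Such agreement passes on to successors, which is what produces a grid. Agreement on Boolean formulas does not pass on in this way. We therefore avoid comparing states, and let the updates themselves serve as the edges of the grid.

Section~\ref{sec:semantics} defines the logics. Section~\ref{sec:reduction} contains the undecidability results, and Section~\ref{sec:atomic} the decidability result.

\section{Syntax and Semantics}
\label{sec:semantics}
Fix a countably infinite set $\Prop$ of variables and a finite nonempty set $\Ag$ of agents.

\begin{definition}
The announcement language and the arrow language are given, respectively, by
\begin{align*}
\phi ::= {}& p\mid\neg\phi\mid\phi\wedge\phi\mid\square_a\phi\mid[\phi]\phi\mid[!]\phi,\\
\phi ::= {}& p\mid\neg\phi\mid\phi\wedge\phi\mid\square_a\phi\mid[U]\phi\mid[\ud]\phi.
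\end{align*}
Here $p\in\Prop$, $a\in\Ag$, and the \emph{arrow update} $U$ is a finite nonempty set of clauses $(\phi,a,\phi')$. A formula built with $\neg$, $\wedge$ and $\square_a$ alone is \emph{modal}.
\end{definition}
The other connectives and the duals $\lozenge_a$, $\langle!\rangle$ and $\langle\ud\rangle$ are abbreviations.

\begin{definition}
A \emph{model} $\M=(W,R,V)$ has a nonempty set $W$ of states, a relation $R(a)$ on $W$ for each agent, and a valuation $V:\Prop\to2^W$. It is an \emph{S5 model} if every $R(a)$ is an equivalence relation. An \emph{arrow} is a triple $(w,a,v)$ with $(w,v)\in R(a)$.

For a set $X$ of states, $\M|X$ is the submodel induced by $X$. For a set $X$ of arrows, $\M|X$ has the states and valuation of $\M$, but only the arrows in $X$.
\end{definition}

To treat both languages together, we use the word \emph{item} for a state in the case of announcements and for an arrow in the case of arrow updates. We write $[*]$ for the quantifier, $[!]$ or $[\ud]$.

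\begin{definition}
Let $\Theta$ be a set of modal formulas. Variables, connectives and $\square_a$ have their usual meaning. The announcement $\psi$ \emph{retains} the states where $\psi$ is true. The arrow update $U$ \emph{retains} the arrows $(w,a,v)$ such that $\M,w\models\psi$ and $\M,v\models\psi'$ for some $(\psi,a,\psi')\in U$. If an update $\alpha$ of either kind retains the set $X$ of items, then
\[\M,w\models[\alpha]\phi\quad\text{iff}\quad w\text{ is not a state of }\M|X\text{, or }\M|X,w\models\phi.\]
A set of items is \emph{available} in $\M$ if it is the set retained by an update all of whose formulas lie in $\Theta$. We put $\M,w\models[*]\phi$ iff $\M|X,w\models\phi$ for every available $X$ such that $w$ is a state of $\M|X$. The resulting logics are $\APAL_\Theta$ and $\AAUL_\Theta$.
\end{definition}

A formula is satisfiable on a class of models if it is true at some state of a model in that class. Updated models need not belong to the class.

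\begin{definition}
The set $\Theta$ is \emph{admissible} if it contains $\Prop$ and is closed under $\wedge$ and $\vee$.
\end{definition}

Taking all modal formulas gives APAL and AAUL, because explicit updates can be eliminated from quantifier-free formulas \cite{plaza,AUL}. Taking the Boolean formulas gives BAPAL. Taking the formulas built from literals with $\wedge$, $\vee$ and $\square_a$ gives $\APAL^+$. All these sets are admissible, and so is the set of formulas of modal depth at most $d$, for any $d$.

\section{Reducing the Tiling Problem}
\label{sec:reduction}
In this section $\Theta$ is admissible, except in Corollary~\ref{cor:disj}.

\subsection{The Tiling Problem}
\begin{definition}
A \emph{tile type} is a function $\tau$ from the sides $\{\north,\east,\south,\west\}$ to a finite set $C$ of colors. For a side $s$, write $\tau\to_s\tau'$ if $\tau(s)$ is the color of $\tau'$ on the side opposite to $s$. An \emph{instance} is a finite set $T$ of tile types. A \emph{solution} is a function $f:\mathbb{Z}^2\to T$ such that $f(x)\to_sf(y)$ whenever $y$ is the neighbor of $x$ in direction $s$. It is \emph{periodic} if it is invariant under translation by $(n,0)$ and by $(0,n)$, for some $n\geq1$.
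\end{definition}

We use two classical results. Berger \cite{berger} showed that the instances with a solution form a co-RE complete set. Gurevich and Koryakov \cite{GuKo} showed that no decidable set contains every instance with a periodic solution and excludes every instance without a solution. See also \cite{BGG}.

It is convenient to let tiles record their position modulo 3. Replace $T$ by $T\times\mathbb{Z}_3^2$, where $(\tau,g)$ has the following colors on its sides $\east,\west,\north,\south$:
\[(\tau(\east),0,g),\quad(\tau(\west),0,g-(1,0)),\quad(\tau(\north),1,g),\quad(\tau(\south),1,g-(0,1)).\]
This affects neither the existence of solutions nor that of periodic solutions. If $(\tau,g)\to_s(\tau',g')$, then $g'-g$ is the unit vector in direction $s$.

Call $(\tau_1,\tau_2,\tau_3,\tau_4)$ a \emph{corner} if $\tau_1\to_\east\tau_2$, $\tau_1\to_\north\tau_3$ and $\tau_2\to_\north\tau_4$. Its colors are
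\[c_1=\tau_1(\east),\qquad c_2=\tau_1(\north),\qquad c_3=\tau_2(\north),\qquad c_4=\tau_3(\east).\]
After the replacement the following hold, and we assume them from now on.
\begin{itemize}
\item[(T1)] The four sides of a tile type have different colors.
\item[(T2)] If $\tau\to_s\tau'$, then $\tau\neq\tau'$, and $s$ is determined by $\tau$ and $\tau'$.
\item[(T3)] The four colors of a corner are different.
\end{itemize}

The next lemma is a standard way of recognizing a grid.

\begin{lemma}
\label{lem:grid}
Let $D$ be a nonempty set with a type $\tau_x\in T$ for every $x\in D$. Let $\Rightarrow_\east$ and $\Rightarrow_\north$ be serial relations on $D$ such that
\begin{enumerate}
\item $x\Rightarrow_sy$ implies $\tau_x\to_s\tau_y$, and
\item $x\Rightarrow_\east y$, $x\Rightarrow_\north z$ and $y\Rightarrow_\north u$ together imply $z\Rightarrow_\east u$.
\end{enumerate}
Then $T$ has a solution. If $D$ is finite, then $T$ has a periodic solution.
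\end{lemma}
\begin{proof}
Choose $x_0\in D$ and functions $h,v:D\to D$ with $x\Rightarrow_\east h(x)$ and $x\Rightarrow_\north v(x)$ for all $x$. Put $x_{i,j}=v^j(h^i(x_0))$. Then $x_{i,j}\Rightarrow_\north x_{i,j+1}$, and induction on $j$ gives $x_{i,j}\Rightarrow_\east x_{i+1,j}$. So $T$ tiles $\mathbb{N}^2$, and by compactness it tiles $\mathbb{Z}^2$.

If $D$ is finite, there are $m$ and $n\geq1$ with $h^{m+n}=h^m$ and $v^{m+n}=v^m$. Repeating the block $m\leq i,j<m+n$ then gives a periodic solution.
\end{proof}

\subsection{Encoding the Tiling Problem}
Our formula is evaluated at a root state that sees every point of the grid. This is the role of the origin state in \cite{DHK} and of the spy point in hybrid logic \cite{BS}. The intention is that an update can \emph{mark} at most one edge of each color $c$, and that a formula $\mk_c$ then holds at the two points that share this edge. One quantifier says that every point can have its eastern and northern edges marked. Edges of different colors can be marked simultaneously, so a second quantifier can inspect the four edges inside a $2\times2$ block and say that they fit together.

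We use a finite set $\Lambda$ of \emph{labels}. It is the disjoint union of a set $\Lambda_0\supseteq T\cup\{\f{root}\}$ and sets $\Lambda_c$ for $c\in C$. Each label $\lambda$ has its own variable $p_\lambda$. As a formula, $\lambda$ stands for $p_\lambda\wedge\bigwedge_{\mu\in\Lambda\setminus\{\lambda\}}\neg p_\mu$. So in any model a state has at most one label.

The labels determine pairwise disjoint sets $Z_i$ of items, for $i\in\{0\}\cup C$. For announcements, $Z_i$ consists of the states with a label in $\Lambda_i$. For arrow updates, it consists of the $a$-arrows from a state with a label in $\Lambda_i$ to a labeled state. Here and in the rest of this section, $a$ is a fixed agent.

\begin{definition}
An \emph{encoding} of $T$ consists of labels as above and formulas $\f{intact}$ and $\mk_c$ ($c\in C$) such that the following hold, for every model $\M$ and all sets $X,Y$ of items with $Z_0\subseteq Y$.
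\begin{itemize}
\item[(E1)] If $\M,w\models\f{root}\wedge\f{intact}$, then $\M|Y,w\models\f{intact}$.
\item[(E2)] If $w$ has a label in $T$, $\M|X,w\models\mk_c$ and $X\cap Z_c=Y\cap Z_c$, then $\M|Y,w\models\mk_c$.
\end{itemize}
The formula of the encoding is
\begin{align*}
\Phi_T:={}&\f{root}\wedge\f{intact}\wedge\lozenge_a\f{tile}\wedge\square_a(\f{tile}\to\langle*\rangle\f{pick})\\
&\wedge[*](\f{intact}\to(\f{step}\wedge\f{square})),
\end{align*}
where
\begin{align*}
\f{tile}:={}&\bigvee_{\tau\in T}\tau,\qquad\qquad\f{next}_{\tau,s}:=\bigvee_{\tau'\,:\,\tau\to_s\tau'}\tau',\\
\f{pick}:={}&\bigwedge_{\tau\in T}\big(\tau\to(\mk_{\tau(\east)}\wedge\mk_{\tau(\north)})\big),\\
\f{step}:={}&\bigwedge_{\tau\in T}\bigwedge_{s\in\{\east,\north\}}\big(\lozenge_a(\tau\wedge\mk_{\tau(s)})\to\lozenge_a(\f{next}_{\tau,s}\wedge\mk_{\tau(s)})\big),
\end{align*}
and $\f{square}$ is the conjunction, over all corners $(\tau_1,\dots,\tau_4)$ with colors $c_1,\dots,c_4$, of
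\begin{align*}
\big(&\lozenge_a(\tau_1\wedge\mk_{c_1}\wedge\mk_{c_2})\wedge\lozenge_a(\tau_2\wedge\mk_{c_1}\wedge\mk_{c_3})\\
&\wedge\lozenge_a(\tau_3\wedge\mk_{c_2}\wedge\mk_{c_4})\big)\\
&\qquad\to\square_a\big((\tau_4\wedge\mk_{c_3})\to(\f{next}_{\tau_3,\east}\wedge\mk_{c_4})\big).
\end{align*}
\end{definition}

The purpose of $\f{intact}$ is to exempt updates that damage the grid. We make this precise by describing the intended models.

Given a solution $f$, let $G=\mathbb{Z}^2$, unless $f$ is periodic, in which case let $G$ be a torus $\mathbb{Z}_n^2$ on which $f$ is well defined. The members of $G$ are \emph{points}. An \emph{edge} is the common side of two neighboring points, called its endpoints, and it has the color that $f$ gives to that side.

\begin{definition}
A \emph{grid model} for $f$, with respect to an encoding, is a model $\M$ with a state $r$ labeled $\f{root}$ and with the following properties. The states with a label in $T$ are the points $x\in G$, each is an $a$-successor of $r$, and $x$ has label $f(x)$. Furthermore:
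\begin{itemize}
\item[(G1)] $\M,r\models\f{intact}$.
\item[(G2)] $\M,x\models\langle*\rangle\f{pick}$ for every point $x$.
\item[(G3)] Let $X$ be any set of items with $\M|X,r\models\f{intact}\wedge\lozenge_a\f{tile}$. Then in $\M|X$ every point is an $a$-successor of $r$. Also, for each $c$, either no point satisfies $\mk_c$ in $\M|X$, or the points that do are exactly the two endpoints of one edge of color $c$.
\end{itemize}
\end{definition}

\begin{lemma}
\label{lem:forth}
In a grid model, $\M,r\models\Phi_T$. Indeed, $\f{intact}\to(\f{step}\wedge\f{square})$ holds at $r$ in every restriction $\M|X$ that contains $r$, whether or not $X$ is available.
\end{lemma}
\begin{proof}
By (G1) and (G2), only the second statement needs proof. Suppose $\M|X,r\models\f{intact}$. If $r$ sees no point in $\M|X$, then $\f{step}$ and $\f{square}$ hold vacuously. Otherwise (G3) and (T1) give the following: if a point $x$ satisfies $\tau\wedge\mk_{\tau(s)}$, then the points satisfying $\mk_{\tau(s)}$ are exactly $x$ and its neighbor in direction $s$. This proves $\f{step}$.

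For $\f{square}$, let $x_1,x_2,x_3$ witness the three diamonds, and let $x_4$ satisfy $\tau_4\wedge\mk_{c_3}$. By (T2) we have $x_2\neq x_1$, $x_3\neq x_1$ and $x_4\neq x_2$. So $x_2$ is the eastern neighbor of $x_1$, and $x_3$ and $x_4$ are the northern neighbors of $x_1$ and $x_2$. Hence $x_4$ is the eastern neighbor of $x_3$, and it satisfies $\f{next}_{\tau_3,\east}\wedge\mk_{c_4}$.
\end{proof}

For the converse we must combine updates. This is the only place where the closure of $\Theta$ is used.

\begin{lemma}
\label{lem:patch}
Let $c_1,\dots,c_n$ be different colors, with $n\geq1$, and let $X_1,\dots,X_n$ be available in $\M$. Then there is an available $Y\supseteq Z_0$ with $Y\cap Z_{c_i}=X_i\cap Z_{c_i}$ for all $i$.
\end{lemma}
\begin{proof}
If $X_i$ is retained by the announcement $\theta_i\in\Theta$, announce
\begin{equation}
\label{eq:patch}
\bigwedge_{i\leq n}\Big(\theta_i\vee\bigvee_{\lambda\in\Lambda\setminus\Lambda_{c_i}}p_\lambda\Big).
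\end{equation}
This formula is true on $Z_0$ and agrees with $\theta_i$ on $Z_{c_i}$.

If $X_i$ is retained by the arrow update $U_i$, take the clauses $(p_\lambda,a,p_\mu)$ for $\lambda\in\Lambda_0$ and $\mu\in\Lambda$, together with the clauses $(\theta\wedge p_\lambda,a,\theta')$ for $i\leq n$, $(\theta,a,\theta')\in U_i$ and $\lambda\in\Lambda_{c_i}$. Every arrow in $Z_0$ matches one of these, and an arrow in $Z_{c_i}$ does so iff it matches a clause of $U_i$.
\end{proof}

\begin{lemma}
\label{lem:back}
For any encoding, if $\Phi_T$ has a model then $T$ has a solution, and if $\Phi_T$ has a finite model then $T$ has a periodic solution.
\end{lemma}
\begin{proof}
Let $\M,r\models\Phi_T$. Let $D$ be the set of $a$-successors of $r$ with a label in $T$, and let $\tau_x$ be the label of $x\in D$. The set $D$ is nonempty. For a set $X$ of items put
\[D_c(X)=\{x\in D : \M|(Z_0\cup(X\cap Z_c)),x\models\mk_c\}.\]
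For $s\in\{\east,\north\}$, define $x\Rightarrow_sy$ to mean that $\tau_x\to_s\tau_y$ and that $x,y\in D_{\tau_x(s)}(X)$ for some available $X$. We make two observations.
\begin{itemize}
\item[(a)] For $x\in D$ and $s\in\{\east,\north\}$ there is an available $X$ with $x\in D_{\tau_x(s)}(X)$. This follows from $\M,x\models\langle*\rangle\f{pick}$ and (E2).
\item[(b)] Let $Y$ be given by Lemma~\ref{lem:patch}. Since $Z_0\subseteq Y$, the $a$-successors of $r$ in $\M|Y$ with a label in $T$ are exactly the members of $D$. By (E2), used in both directions, those that satisfy $\mk_{c_i}$ in $\M|Y$ are exactly the members of $D_{c_i}(X_i)$. By (E1) and the last conjunct of $\Phi_T$, we have $\M|Y,r\models\f{step}\wedge\f{square}$.
\end{itemize}

To see that $\Rightarrow_s$ is serial, let $x\in D$ and $c=\tau_x(s)$, and take $X$ as in (a). Apply (b) to the single color $c$ and the set $X$. Then $\f{step}$ provides $y\in D_c(X)$ with $\tau_x\to_s\tau_y$, so $x\Rightarrow_sy$.

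Next suppose that $x\Rightarrow_\east y$, $x\Rightarrow_\north z$ and $y\Rightarrow_\north u$, with witnesses $X_1$, $X_2$ and $X_3$. Then $(\tau_x,\tau_y,\tau_z,\tau_u)$ is a corner, and its colors $c_1,\dots,c_4$ are different by (T3). By (a), $z\in D_{c_4}(X_4)$ for some available $X_4$. Apply (b) to $X_1,\dots,X_4$. In $\M|Y$ the states $x,y,z$ witness the three diamonds of $\f{square}$ for this corner, and $u$ satisfies $\tau_u\wedge\mk_{c_3}$. Therefore $\tau_z\to_\east\tau_u$ and $u\in D_{c_4}(X_4)$, so $z\Rightarrow_\east u$.

Lemma~\ref{lem:grid} now gives both conclusions.
\end{proof}

Note that this proof does not depend on what $\mk_c$ and $\f{intact}$ mean in $\M$, but only on which items they look at. It remains to find encodings that have grid models.

\subsection{Public Announcements}
In the models below, variables that are not mentioned are false everywhere. Conjunctions indexed by $\tau,s$ range over all tile types and all four sides. We begin with the case where the relations are unconstrained.

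\begin{lemma}
\label{lem:K}
There is an encoding for announcements, by modal formulas with one agent, such that every solution has a grid model and every periodic solution has a finite one.
\end{lemma}
\begin{proof}
Let $\Lambda_0=T\cup\{\f{root}\}$ and $\Lambda_c=\{\f{edge}_c\}$, and put
\[\f{intact}:=\square_a\bigwedge_{\tau,s}(\tau\to\lozenge_a\f{next}_{\tau,s}),\qquad\mk_c:=\lozenge_a(\f{edge}_c\wedge\neg\lozenge_a\f{edge}_c).\]
These formulas look only at states in $Z_0$ and in $Z_c$, respectively, so (E1) and (E2) hold.

Given a solution, enumerate the edges of color $c$ as $e^c_0,e^c_1,\dots$, where the list may be finite or empty. The states are $r$, the points and the edges, and $e^c_n$ has label $\f{edge}_c$. There are $a$-arrows from $r$ to each point, from each point to its four neighbors and its four edges, and from $e^c_n$ to $e^c_m$ whenever $m<n$. For each point $x$, a new variable $q_x$ is true at $r$, at all points, and at the eastern and northern edges of $x$.

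Condition (G1) is clear, and announcing $q_x$ gives (G2). Let $X$ be as in (G3). By $\f{intact}$ and (T2), the points in $X$ are closed under taking neighbors, so $G\subseteq X$. A point satisfies $\mk_c$ in $\M|X$ iff it is an endpoint of the first edge of color $c$ that belongs to $X$.
\end{proof}

In an S5 model we cannot order the edges by arrows. Instead we arrange the edges of each color along a chain, and an announcement marks an edge by cutting the chain there.

\begin{lemma}
\label{lem:S5}
There is an encoding for announcements, by modal formulas with two agents $a$ and $b$, such that every solution has an S5 grid model and every periodic solution has a finite one.
\end{lemma}
\begin{proof}
Let $\Lambda_0=T\cup\{\f{root},\f{port}\}$ and $\Lambda_c=\{\f{hub}_c,\f{up}_c,\f{down}_c,\f{first}_c\}$, and put
\begin{align*}
\f{intact}:={}&\square_a\bigwedge_{\tau,s}\big(\tau\to\lozenge_b(\f{port}\wedge\lozenge_a(\f{port}\wedge\lozenge_b\f{next}_{\tau,s}))\big),\\
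\f{closed}_c:={}&\square_a\big(\f{hub}_c\to\lozenge_b(\f{first}_c\vee(\f{down}_c\wedge\lozenge_a(\f{up}_c\wedge\lozenge_b\f{hub}_c)))\big),\\
\mk_c:={}&\lozenge_b\big(\f{port}\wedge\neg\lozenge_a\f{down}_c\wedge\lozenge_a(\f{up}_c\wedge\lozenge_b(\f{hub}_c\wedge\f{closed}_c))\big).
\end{align*}
Every modality in $\f{intact}$ is restricted to states in $Z_0$, which gives (E1). The formula $\mk_c$ asks for the existence of a state in $Z_0$, and all its further modalities are restricted to states in $Z_c$. This gives (E2).

Given a solution, enumerate the edges as in Lemma~\ref{lem:K}. The states are:
\begin{itemize}
\item $r$ and the points;
\item a state $(x,s)$ labeled $\f{port}$, for each point $x$ and side $s$;
\item states $h^c_n,u^c_n,d^c_n$ for each edge $e^c_n$, labeled $\f{hub}_c,\f{up}_c,\f{down}_c$, except that $d^c_0$ is labeled $\f{first}_c$.
\end{itemize}
The $b$-classes are $\{r\}$, each point together with its four ports, and the \emph{links} $\{h^c_n,u^c_n,d^c_n\}$. The $a$-classes are:
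\begin{itemize}
\item one class consisting of $r$, all points and all states $h^c_n$;
\item for each edge $e^c_n$, a class consisting of the two ports on that edge, $u^c_n$, and $d^c_{n+1}$ if it exists;
\item the singletons $\{d^c_0\}$.
\end{itemize}
Any other agents have the identity relation. If the point $x$ has eastern edge $e^c_n$ and northern edge $e^{c'}_{n'}$, then a new variable $q_x$ is true on $Z_0$, on the links $0,\dots,n$ of color $c$ and on the links $0,\dots,n'$ of color $c'$.

Condition (G1) is clear. Since $c\neq c'$, announcing $q_x$ leaves exactly the links $0,\dots,n$ of color $c$. Afterwards $\f{closed}_c$ holds in the $a$-class of $r$, and the port $(x,\east)$ witnesses $\mk_c$ at $x$. The same argument applies to $c'$, so (G2) holds.

Let $X$ be as in (G3), let $x\in X$ be a point and let $s$ be a side. By $\f{intact}$ there is a path in $X$ from $x$, through a port $(x,s')$ and a port on the same edge, to a point $y$ with $f(x)\to_sf(y)$. This $y$ is $x$ or its neighbor in direction $s'$. By (T2) it is the neighbor, and $s'=s$. As $G$ is connected, $X$ contains all points and all ports.

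Call $e^c_n$ \emph{marked} if $h^c_n,u^c_n\in X$, there is no state $d^c_{n+1}$ in $X$, and $\M|X,r\models\f{closed}_c$. A point satisfies $\mk_c$ in $\M|X$ iff it is an endpoint of a marked edge of color $c$. Suppose that $e^c_n$ is marked. By $\f{closed}_c$, whenever $h^c_{m+1}\in X$ we also have $d^c_{m+1},h^c_m\in X$. Descending from $n$, we find $d^c_{m+1}\in X$ for every $m<n$, so no such $e^c_m$ is marked. Hence at most one edge of color $c$ is marked, which proves (G3).
\end{proof}

\begin{theorem}
\label{thm:ann}
Let $\Theta$ be admissible. Let $\mathcal{C}$ be the class of all models or, if $|\Ag|\geq2$, any class that contains the S5 models. Then satisfiability of $\APAL_\Theta$ on $\mathcal{C}$ is co-RE hard, and the set of formulas valid on the finite members of $\mathcal{C}$ is not RE. Both statements hold already for formulas with two unnested quantifiers and no explicit announcements.
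\end{theorem}
\begin{proof}
Use the encoding of Lemma~\ref{lem:K} or Lemma~\ref{lem:S5}. The formula $\Phi_T$ is computable from $T$ and has the stated form. By Lemmas~\ref{lem:forth} and~\ref{lem:back}, it is satisfiable on $\mathcal{C}$ iff $T$ has a solution. So the first statement follows from Berger's theorem.

By the same lemmas, $\neg\Phi_T$ is valid on the finite members of $\mathcal{C}$ iff $T$ has no periodic solution. The instances with a periodic solution form an RE set, which is undecidable by the theorem of Gurevich and Koryakov. Its complement is therefore not RE.
\end{proof}

\begin{corollary}
On S5 models with at least two agents, satisfiability is co-RE complete for BAPAL and co-RE hard for $\APAL^+$. In particular, both logics are undecidable.
\end{corollary}
\begin{proof}
Only the upper bound for BAPAL remains. It follows from the finitary axiomatization in \cite{BAPAL}, but there is also a short direct argument. Given $\phi$, use first-order logic with a sort of states, a sort of sets and a membership relation. State that the accessibility relations are equivalence relations, that the sets are closed under complement and intersection, and that the extension of each variable of $\phi$ is a set. Add that some state satisfies the standard translation of $\phi$, where announcements are treated by relativization and $[!]$ quantifies over the second sort.

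A model of $\phi$, together with its Boolean definable sets, satisfies this sentence. Conversely, if the sentence is satisfiable then it has a countable model. Let the variables outside $\phi$ enumerate the second sort. The Boolean definable sets are then exactly those of the second sort, so $\phi$ is satisfiable. Finally, first-order satisfiability is co-RE.
\end{proof}

For Boolean announcements, closure under conjunction can be traded for nesting.

\begin{corollary}
\label{cor:disj}
Let $\Theta$ be a set of Boolean formulas that contains $\Prop$ and is closed under $\vee$. Then satisfiability of $\APAL_\Theta$ on S5 models with at least two agents is co-RE hard.
\end{corollary}
\begin{proof}
Use the encoding of Lemma~\ref{lem:S5}, but replace $[!]$ in the last conjunct of $\Phi_T$ by $[!][!][!][!]$. The grid models still satisfy the formula, by the second statement of Lemma~\ref{lem:forth} and because the witnesses $q_x$ are variables. The proof of Lemma~\ref{lem:back} applies the last conjunct only to announcements of the form \eqref{eq:patch} with $n\leq4$. Each conjunct of \eqref{eq:patch} lies in $\Theta$ and is true at the root. Since the conjuncts are Boolean, announcing them in turn, with repetitions if $n<4$, has the same effect as announcing \eqref{eq:patch}.
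\end{proof}

\subsection{Arrow Updates}
An arrow update can hide a point from the root while leaving it visible to its neighbors. To detect this we borrow an idea from \cite{DHK}: the quantifier can test whether two states coincide, by trying to remove an arrow from one of them and not from the other. We need this test to be correct only in the grid model.

\begin{lemma}
\label{lem:arrow}
There is an encoding for arrow updates, with one agent, such that every solution has a grid model and every periodic solution has a finite one. In these models each state has a variable that is true at that state alone.
\end{lemma}
\begin{proof}
Let $\Lambda_0=T\cup\{\f{root},\f{sink}\}$ and $\Lambda_c=\{\f{edge}_c,\f{hub}_c\}$. For $i\in\{0\}\cup C$, let $U_i$ consist of the clauses $(\lambda,a,\mu)$ with $\lambda\in\Lambda_i$ and $\mu\in\Lambda$. This update turns $\M|X$ into $\M|(X\cap Z_i)$. Put
\begin{align*}
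\f{only}(\lambda):={}&\lozenge_a\f{sink}\wedge\lozenge_a(\lambda\wedge\lozenge_a\top)\wedge[\ud]\big(\lozenge_a\f{sink}\to\square_a(\lambda\to\square_a\lozenge_a\f{sink})\big),\\
\f{intact}:={}&[U_0]\square_a\bigwedge_{\tau,s}\big(\tau\to(\lozenge_a\f{edge}_{\tau(s)}\wedge\lozenge_a(\f{next}_{\tau,s}\wedge\langle\ud\rangle\f{only}(\f{root})))\big),\\
\mk_c:={}&\lozenge_a(\f{edge}_c\wedge[U_c]\f{only}(\f{hub}_c)).
\end{align*}
The truth of a formula $[U_i]\psi$ in $\M|X$ depends on $X$ only through $X\cap Z_i$. This gives (E1). It also gives (E2), because the first arrow used by $\mk_c$ lies in $Z_0$.

Given a solution, let the states of $\M$ be $r$, the points, the edges (labeled $\f{edge}_c$ according to color), a state $h_c$ labeled $\f{hub}_c$ for each color, and a state $o$ labeled $\f{sink}$. The only arrows are $a$-arrows, and they run
\begin{itemize}
\item in both directions between $r$ and each point;
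\item in both directions between $h_c$ and each edge of color $c$;
\item from each point to its four neighbors and its four edges;
\item from each point and each edge to $o$.
\end{itemize}
Give each state a new variable that is true only there. Then every finite nonempty set of arrows is available, in $\M$ and in any restriction of $\M$ that contains it.

Let $h$ be $r$ or some $h_c$, let $\lambda$ be its label, and let $v$ be a point or an edge. We claim that $\M|X,v\models\f{only}(\lambda)$ iff $X$ contains the arrows from $v$ to $o$ and to $h$, and $v$ is the unique successor of $h$ in $\M|X$. These conditions are sufficient, since $h$ is the only state labeled $\lambda$. Conversely, the first two conjuncts of $\f{only}(\lambda)$ give the two arrows and some successor of $h$. If $h$ had a successor $v'\neq v$, then retaining only the arrows from $v$ to $o$, from $v$ to $h$ and from $h$ to $v'$ would refute the third conjunct. This proves the claim. It follows that a point $y$ satisfies $\langle\ud\rangle\f{only}(\f{root})$ iff the arrows from $y$ to $o$, from $y$ to $r$ and from $r$ to $y$ are present.

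Condition (G1) is now immediate. For (G2), consider the eastern and northern edges of $x$. For each such edge $e$, of color $c$, retain the arrows from $x$ to $e$ and from $e$ to $o$, and both arrows between $e$ and $h_c$. Retain nothing else.

Let $X$ be as in (G3), and suppose that $r$ sees the point $x$ in $\M|X$. By $\f{intact}$ and (T1), $x$ sees its four edges. By $\f{intact}$ and (T2), $r$ sees the four neighbors of $x$. So $r$ sees all points, and all points see their edges. Thus $\mk_c$ holds exactly at the endpoints of those edges of color $c$ that satisfy $\f{only}(\f{hub}_c)$ in $\M|(X\cap Z_c)$. By the claim there is at most one such edge.
\end{proof}

\begin{theorem}
\label{thm:arrow}
Let $\Theta$ be admissible. The following hold for $\AAUL_\Theta$, even with a single agent.
\begin{enumerate}
\item Satisfiability on all models is co-RE hard, and validity on finite models is not RE.
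\item Satisfiability is undecidable on every class that contains the finite S5 models, and in particular on S5 and on KD45.
\end{enumerate}
\end{theorem}
\begin{proof}
The first part follows from Lemma~\ref{lem:arrow} as in the proof of Theorem~\ref{thm:ann}. For the second, consider $\langle\ud\rangle\Phi_T$. If $T$ has no solution, this formula has no model, by Lemma~\ref{lem:back}. If $T$ has a periodic solution, take the finite grid model $\M$ of Lemma~\ref{lem:arrow} and replace every relation by $W\times W$. In this finite S5 model the set of arrows of $\M$ is available, so $\langle\ud\rangle\Phi_T$ holds at $r$. A decision procedure would therefore contradict the theorem of Gurevich and Koryakov.
\end{proof}

\section{Announcing Single Variables}
\label{sec:atomic}
We now take $\Theta=\Prop$ and work on S5 models. Explicit announcements remain unrestricted, and quantifiers may be nested. The quantifier still ranges over infinitely many announcements, which may define an arbitrary countable family of sets.

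The plan is to reduce satisfiability to the guarded fragment of first-order logic \cite{ABN}. In that fragment quantifiers have the form $\forall\bar y(\alpha\to\psi)$, where the atom $\alpha$ contains every free variable of $\psi$. Its satisfiability problem, with equality, is decidable \cite{graedel}. The obstacle is that a state may satisfy unboundedly many variables. We remove it by passing to structures in which some announcements are allowed only after enough others have been made, and by showing that this does not change what is satisfiable.

\subsection{Ranked Structures}
Fix a formula $\phi$. Let $P_0$ be its set of variables, and let $k\geq1$ bound the nesting depth of its quantifiers.

\begin{definition}
A \emph{ranked structure} $\N$ consists of a nonempty set $W$ with equivalence relations $\sim_a$ and a valuation of $P_0$, a set $I$ of \emph{indices}, and for each $i\in I$ a set $A_i\subseteq W$ and a \emph{rank} in $\{1,\dots,k\}$. It is \emph{flat} if all ranks are 1, and \emph{$B$-thin} if each state lies in $A_i$ for at most $B$ indices $i$.

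A finite set $S\subseteq I$ is \emph{legal} if each of its members has rank at most $|S|$. Put $A_S=\bigcap_{i\in S}A_i$, with $A_\emptyset=W$. A \emph{history} of length $j\leq k$ is a sequence $\sigma=(S_0,\dots,S_j)$ of legal sets such that $S_0=\emptyset$ and each $S_{m+1}$ is $S_m\cup\{i\}$ for some $i\in I$, possibly with $i\in S_m$. We write $\sigma|m=(S_0,\dots,S_m)$ and $A_\sigma=A_{S_j}$. A \emph{position} is a pair $(\sigma,w)$ with $w\in A_\sigma$.
\end{definition}

To eliminate explicit announcements we use modalities that refer to an initial part of the history. Define languages $L_0\subseteq\dots\subseteq L_k$ by simultaneous induction. The formulas of $L_j$ are the Boolean combinations of variables in $P_0$, formulas $\square^m_a\psi$ with $m\leq j$ and $\psi\in L_m$, and formulas $\forall^m\psi$ with $m\leq j$, $m<k$ and $\psi\in L_{m+1}$. They are evaluated at positions whose history has length at least $j$:
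\begin{itemize}
\item $\sigma,w\models\square^m_a\psi$ iff $\sigma|m,v\models\psi$ for all $v\in A_{\sigma|m}$ with $v\sim_aw$;
\item $\sigma,w\models\forall^m\psi$ iff $\sigma',w\models\psi$ for all one-step extensions $\sigma'$ of $\sigma|m$ with $w\in A_{\sigma'}$.
\end{itemize}
A formula of $L_j$ has the same truth value at $(\sigma,w)$ and at $(\sigma|j,w)$. A formula of $L_0$ is \emph{satisfied in} $\N$ if it is true at some position of length 0.

For $\gamma\in L_j$ and $\chi$ of quantifier depth at most $k-j$, define $t^j_\gamma(\chi)\in L_j$ as follows. The translation fixes variables and commutes with the connectives, and
\begin{align*}
t^j_\gamma(\square_a\chi)&=\square^j_a(\gamma\to t^j_\gamma(\chi)),\\
t^j_\gamma([\chi]\chi')&=\delta\to t^j_{\gamma\wedge\delta}(\chi'),\quad\text{where }\delta=t^j_\gamma(\chi),\\
t^j_\gamma([!]\chi)&=\forall^jt^{j+1}_\gamma(\chi)\wedge\bigwedge_{p\in P_0}(p\to t^j_{\gamma\wedge p}(\chi)).
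\end{align*}
Let $\phi^*=t^0_\top(\phi)$.

\begin{lemma}
\label{lem:translate}
The formula $\phi$ has an S5 model in $\APAL_\Prop$ iff $\phi^*$ is satisfied in a flat structure with countably many indices.
\end{lemma}
\begin{proof}
An S5 model $\M$ gives a flat structure with $I=\Prop\setminus P_0$ and $A_q=V(q)$. Every flat structure with countably many indices arises in this way, up to renaming and adding indices $i$ with $A_i=\emptyset$. Such indices occur in no position, so they do not affect truth.

Let $\sigma$ have length $j$, let $X=\{v\in A_\sigma:\sigma,v\models\gamma\}$ and let $w\in X$. An induction on $\chi$ shows that $\M|X,w\models\chi$ iff $\sigma,w\models t^j_\gamma(\chi)$. In the quantifier case, announcing $q\notin P_0$ corresponds to extending $\sigma$ by $q$, and announcing $p\in P_0$ corresponds to replacing $\gamma$ by $\gamma\wedge p$. Now take $j=0$ and $\gamma=\top$.
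\end{proof}

\begin{definition}
A \emph{cover} of $\N'$ by $\N$ consists of a map $\pi:W\to W'$ and a map $F$ from finite subsets of $I$ to finite subsets of $I'$. Applied termwise, $F$ must take each history $\sigma$ to a history $F\sigma$. Furthermore:
\begin{itemize}
\item[(C1)] $w\sim_av$ iff $\pi w\sim'_a\pi v$, and $w$ and $\pi w$ agree on $P_0$.
\item[(C2)] $\pi[A_\sigma]=A'_{F\sigma}$ for every history $\sigma$.
\item[(C3)] Suppose $(\sigma,w)$ is a position of length $m$, and a subformula $\forall^m\psi$ of $\phi^*$ is false at $(F\sigma,\pi w)$. Then $\sigma$ has a one-step extension $\sigma'$ with $w\in A_{\sigma'}$ such that $\psi$ is false at $(F\sigma',\pi w)$.
\end{itemize}
\end{definition}

\begin{lemma}
\label{lem:cover}
If $\N$ covers $\N'$, then $\phi^*$ is satisfied in $\N$ iff it is satisfied in $\N'$.
\end{lemma}
\begin{proof}
We show by induction that subformulas of $\phi^*$ have the same truth value at $(\sigma,w)$ and at $(F\sigma,\pi w)$. Since $F$ commutes with truncation, in the cases $\square^m_a$ and $\forall^m$ we may assume that $\sigma$ has length $m$. For $\square^m_a$, conditions (C1) and (C2) say that $\pi$ maps the states quantified over in $\N$ onto those quantified over in $\N'$. For $\forall^m$, a counterexample in $\N$ is mapped to one in $\N'$, and (C3) gives the converse. Finally, $\pi$ is onto by (C2) for the history of length 0.
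\end{proof}

\subsection{Deciding Satisfiability}
Ranks allow us to supply each state with all the witnesses it needs in finitely many steps.

\begin{lemma}
\label{lem:thin}
There is a number $B$, computable from $\phi$, such that if $\phi^*$ is satisfied in a flat structure then it is satisfied in a $B$-thin ranked structure.
\end{lemma}
\begin{proof}
Let $\N'$ be flat. We build a cover $\N$ by creating states and indices in $\omega$ rounds. Each index $i$ receives a rank and an image $g(i)\in I'$, and we put $F(S)=g[S]$. As $\N'$ is flat, $F$ takes histories to histories. Each state $x$ receives an image $\pi x\in W'$ and a finite set $I_x$ of indices, in such a way that $\pi x\in A'_{g(i)}$ for all $i\in I_x$.

In each round, consider every history $\sigma$ over the indices from earlier rounds and every $v\in A'_{F\sigma}$. Create a state $x$ with $\pi x=v$. Initially $I_x$ is the last set of $\sigma$. Then perform the following step for $n=0,\dots,k-1$ in turn.
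\begin{quote}
Consider each history $\rho$ of length $m<k$ whose last set has $n$ elements and is contained in $I_x$, and each subformula $\forall^m\psi$ of $\phi^*$ that is false at $(F\rho,v)$. Choose $i'\in I'$ with $v\in A'_{i'}$ such that extending $F\rho$ by $i'$ makes $\psi$ false at $v$. Add to $I_x$ a new index $i$ of rank $n+1$ with $g(i)=i'$.
\end{quote}
After these $k$ steps $I_x$ is never changed. Put $A_i=\{x:i\in I_x\}$, and define the relations and the valuation by (C1).

In (C2), one inclusion follows from the condition on $\pi x$ and $I_x$, and the other from the creation of states. For (C3), let $(\rho,x)$ be a position of length $m<k$, let $S\subseteq I_x$ be its last set and let $n=|S|$. The members of $S$ have rank at most $n$, while indices added in step $n$ or later have higher rank. So $S\subseteq I_x$ held before step $n$, and $\rho$ was considered in that step. If $i$ is the index added for $\rho$ and $\forall^m\psi$, then $S\cup\{i\}$ is legal and gives the required extension.

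There are at most $(b+1)^k$ histories over $b$ indices. So $\N$ is $B_k$-thin, where $B_0=k$ and $B_{n+1}=B_n+|\phi^*|(B_n+1)^k$.
\end{proof}

The main step is to remove the ranks again. A new announcement will stand for a list of old ones, and act as the first member of its list that is not yet in use. To make the outcome independent of the order of announcement, the new announcements choose in a fixed order of priority. This is the allocation rule known as serial dictatorship.

\begin{lemma}
\label{lem:flat}
If $\phi^*$ is satisfied in a ranked structure $\N'$ with countably many indices, then it is satisfied in a flat structure with countably many indices.
\end{lemma}
\begin{proof}
A \emph{list} is a nonempty sequence of at most $k$ different indices of $\N'$ whose $t$-th entry has rank at most $t$, for every $t$. If there are no lists, then the only history is $(\emptyset)$, and we can simply delete all indices. Otherwise let $\ell_0,\ell_1,\dots$ be an enumeration of the lists in which each occurs infinitely often.

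For finite $S\subseteq\mathbb{N}$, compute $F(S)$ as follows. Start with the empty set and go through $S$ in increasing order. At $n$, add the first entry of $\ell_n$ that is not yet present, if there is one. This map has two properties.

First, $F(S)$ is legal, and it is nonempty if $S$ is. Indeed, an index that is added as the $t$-th entry of a list has rank at most $t$, and the first $t$ entries of that list all belong to $F(S)$.

Second, $F(S\cup\{n\})$ contains $F(S)$ and has at most one further element. To see this for $n\notin S$, run both computations side by side. Just after $n$ is processed, they have produced sets $J\subseteq J'$ with $|J'\setminus J|\leq1$. We check that each later list preserves this relation. That is clear if $J=J'$, or if all entries of the list lie in $J$. Otherwise let $J'=J\cup\{i\}$, and let $i'$ be the first entry outside $J$. If $i'\neq i$, both computations add $i'$. If $i'=i$, then the first computation reaches $J'$, and the second adds at most one element to $J'$.

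Now define a flat structure $\N$ with index set $\mathbb{N}$. By the two properties, $F$ takes its histories to histories of $\N'$. Its states are the pairs $(v,K)$ with $K\subseteq\mathbb{N}$ finite and $v\in A'_{F(K)}$. Put $\pi(v,K)=v$, and define the relations and the valuation by (C1). Let $(v,K)\in A_n$ iff
\begin{itemize}
\item $n\in K$, or
\item $n$ exceeds every member of $K$, and $v\in A'_i$ for every entry $i$ of $\ell_n$.
\end{itemize}

For (C2), suppose $(v,K)\in A_S$. The members of $S\setminus K$ are processed after those of $S\cap K$. So $F(S)$ consists of $F(S\cap K)$, which is contained in $F(K)$, and of some entries of lists $\ell_n$ with $n\in S\setminus K$. Hence $v\in A'_{F(S)}$. Conversely, if $v\in A'_{F(S)}$ then $(v,S)$ is a state in $A_S$.

For (C3), let $(\sigma,(v,K))$ be a position of length less than $k$, with last set $S$. Suppose that $F(S)\cup\{i\}$ extends $F\sigma$ to a history, and that $v\in A'_i$. It suffices to find $n$ with $(v,K)\in A_n$ and $F(S\cup\{n\})=F(S)\cup\{i\}$. If $i\in F(S)$, then $S$ is nonempty and any $n\in S$ will do. Otherwise, write down the members of $F(S)$ in the order in which they enter $F\sigma$, followed by $i$. This is a list, because all sets in the extended history are legal. By (C2), $v\in A'_{i'}$ for each of its entries $i'$. Choose $n$ above all members of $K\cup S$ such that $\ell_n$ is this list. Then $n$ is as required.

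So $\N$ covers $\N'$, and Lemma~\ref{lem:cover} applies.
\end{proof}

\begin{theorem}
\label{thm:atomic}
Satisfiability of $\APAL_\Prop$ on S5 models is decidable, for any finite set of agents.
\end{theorem}
\begin{proof}
Compute $\phi^*$ and $B$. Take a first-order signature with unary predicates $P_p$ for $p\in P_0$, unary predicates $Q_1,\dots,Q_k$, and a relation $H$ of arity $1+|\Ag|+B$. Write its tuples as $\bar x=(x_0,(x_a)_{a\in\Ag},x_1,\dots,x_B)$.

A first-order structure with $H\neq\emptyset$ determines a ranked structure. The states are the tuples in $H$. We put $\bar x\sim_a\bar y$ iff $x_a=y_a$, and let $p$ be true at $\bar x$ iff $P_p(x_0)$. The indices are the elements that satisfy some $Q_m$, with the least such $m$ as their rank, and $\bar x\in A_i$ iff $i$ is among $x_1,\dots,x_B$. Up to isomorphism, every $B$-thin structure arises in this way: take as elements its states, its equivalence classes, its indices, and one extra element to fill unused places.

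A position at $\bar x$ can be described by a sequence $\alpha\in\{1,\dots,B\}^j$, which stands for the history that adds $x_{\alpha_1},\dots,x_{\alpha_j}$ in turn. That these elements are indices and do form a history is expressed by a quantifier-free formula $\f{hist}_\alpha(\bar x)$ with equality. We define formulas $\psi^\alpha(\bar x)$ that express the truth of $\psi$ at this position. Let $p^\alpha=P_p(x_0)$, let the translation commute with the connectives, and, writing $\alpha'=(\alpha_1,\dots,\alpha_m)$, put
\begin{align*}
(\forall^m\psi)^\alpha&=\bigwedge_{n=1}^B\big(\f{hist}_{\alpha'n}(\bar x)\to\psi^{\alpha'n}(\bar x)\big),\\
(\square^m_a\psi)^\alpha&=\bigwedge_{\beta\in\{1,\dots,B\}^m}\forall\bar y\Big(\Big(H(\bar y)\wedge y_a=x_a\wedge\bigwedge_{t=1}^my_{\beta_t}=x_{\alpha_t}\Big)\to\psi^\beta(\bar y)\Big).
\end{align*}
In the second line, eliminate each $y$-variable that occurs in an equality by substituting an $x$-variable for it. The remaining equalities are between $x$-variables and can be moved in front of the quantifier. The $H$-atom then contains all free variables of the consequent. So $\exists\bar x(H(\bar x)\wedge(\phi^*)^\varepsilon(\bar x))$, with $\varepsilon$ the empty sequence, is effectively equivalent to a guarded sentence.

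If $\phi$ is satisfiable, then so is this sentence, by Lemmas~\ref{lem:translate} and~\ref{lem:thin}. If the sentence is satisfiable, then it has a countable model, and $\phi$ is satisfiable by Lemmas~\ref{lem:flat} and~\ref{lem:translate}. The theorem now follows from the decidability of the guarded fragment.
\end{proof}

\section{Conclusion}
The undecidability of arbitrary announcements and arrow updates does not come from the epistemic content of the updates. It is already present when updates can be combined by conjunction and disjunction. Restricting the quantifier to Boolean formulas, positive formulas or formulas of bounded depth therefore does not help. On the other hand, announcements of single variables give a decidable logic, and closing them under disjunction is enough to lose decidability.

One natural case lies between our results: we do not know whether quantifying over \emph{conjunctions} of variables, or of literals, is decidable. Lemma~\ref{lem:patch} needs disjunction, while the ranks of Section~\ref{sec:atomic} depend on each quantifier announcing only one variable. We have also not determined the exact complexity of $\APAL_\Prop$.

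\end{document}
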